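# Recognising contextful arrows, and free cocompletions of tricategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capucci and Myers unify the Kleisli, Para and Span constructions as the double category Ctx(M) of a contextad M. We characterise these double categories intrinsically, and show that Ctx loses no information about contextads or their morphisms. Over any Grothendieck topos the characterisation reduces to two exactness conditions. We then determine exactly which dependently graded monads transpose to contextads. For ordinary monads on a category with a terminal object, they are the parametric right adjoints. Finally, we prove Miranda's conjecture on free tricocompletions, which the theory of contextads assumes, for an arbitrary class of weights.

## 1. Introduction

### 1.1 The problems and what was known

A contextad M on a category C determines a double category Ctx(M), whose loose arrows from A to B are maps A⊙P → B depending on a context P [CM]. That paper leaves three basic questions open.

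**Which double categories are of the form Ctx(M)?** A reconstruction theorem is proposed in [CM, §7], without a statement. Recognition theorems are known for spans in the presence of finite products [LWW, Al, HN]. Buckley and Garner [BG], following Weber and Štěpán, construct spans, T-spans and polynomials as double categories of "corners". In present terms, their input is a contextad whose counit and comultiplication are identities. I know no general characterisation of the output of either construction.

**Which effects are contexts?** In [CM, §4], polynomial monads are transposed into contextads, and the same is expected for parametric right adjoint monads. No converse is given. A general duality, also covering graded and probabilistic effects, is asked for in [CM, §7].

**Do presheaves give free cocompletions of tricategories?** The wreath product of [CM, §5] categorifies that of Lack and Street [LS]. It is developed assuming a conjecture of Miranda [Mi1] on free tricocompletions, of which the essential surjectivity part was known [Mi1, Mi2]. Analogous theorems exist for enriched categories [Ke], enriched bicategories [GS] and enriched ∞-categories [Hi]. There is also a strict Gray-enriched completion [Lau]. None of these concerns trihomomorphisms and tritransformations.

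### 1.2 Results

Let D be a pseudo double category with tight category C, in which every tight arrow k has a companion k_*. Write x;y for loose composition in diagrammatic order. An **extension** is a canonical cell x → x;k_*, followed by any globular isomorphism.

**Definition.** A loose arrow g is **generic** if, for every extension e: y′ → y, every cell g → y factors uniquely through e. A double category is **contextual** if it has companions and every loose arrow is globularly isomorphic to g;k_* for some generic g and tight k.

**Theorem A (recognition and reconstruction).**

1. D is equivalent, by an equivalence that is the identity on C, to Ctx(M) for some contextad M if and only if D is contextual. Then M is the category of generic arrows.
2. Restriction to generic arrows identifies the pseudo double functors Ctx(M) → Ctx(M′) with the morphisms of contextads, up to isomorphism. It identifies loose pseudonatural transformations and their modifications with those of contextads.

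So being built from a contextad is a property of a double category, and the contextad is essentially unique.

Write D(A,B) for the category of loose arrows A ⇸ B and globular cells. For k: B → B′, write k_! = (−);k_* : D(A,B) → D(A,B′).

**Theorem B (exactness).** Let C be complete, locally small and well-powered, with a small cogenerating set. For example, C may be any Grothendieck topos. A double category on C with companions is contextual if and only if:

- **(B1)** each k_! is equivalent to a discrete fibration with small fibres;
- **(B2)** each D(A,−) sends wide pullbacks in C to bilimits.

Dual to contextads are *contentads*, or dependently graded monads. A contentad is carried by an opfibration N → C and a functor T: N → C. It is *transposable* if its effectful arrows are the contextful arrows of a contextad, compatibly with pure maps. The precise definition is in §5.

**Theorem C (duality).** A contentad is transposable if and only if both of the following hold:

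1. each pushforward N_B → N_{B′} induces equivalences on coslices;
2. the restriction of T to opcartesian arrows is a local right adjoint.

The transpose is then essentially unique. A graded monad (T_m) is transposable exactly when every T_m is a local right adjoint. A monad on a category with a terminal object is transposable exactly when it is a parametric right adjoint.

In particular, probability, nondeterminism and continuations are not transposable. However, every monad on Set is transposable *up to reparametrisation* (Proposition 5.2).

For a tricategory 𝒜, put P𝒜 = Tricat(𝒜^op, Bicat). For a set Φ of weights, let Φ(𝒜) be the closure of the representables in P𝒜 under biequivalence and Φ-tricolimits.

**Theorem D (Miranda's conjecture).** Let ℋ have Φ-tricolimits. Restriction along the Yoneda embedding is a triequivalence

Tricat_Φ(Φ(𝒜), ℋ) → Tricat(𝒜, ℋ),

where the domain consists of the trihomomorphisms preserving Φ-tricolimits.

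Here 𝒜, Φ and ℋ are small relative to some universe. As usual, ℋ is taken to be a Gray-category, which loses no generality.

Theorems A–C concern contextads on ordinary categories, and their proofs do not use Theorem D. I do not treat the internal contextads of [CM], or its question about mixed distributive laws.

The use of generic factorisations and wide pullbacks follows the theory of familial functors of Diers, Carboni–Johnstone [CJ], Weber [We] and Walker [Wa]. A condition like (B1) appears in Street's calibrations [St]. The bimodule method of §6 is modelled on Toën's treatment of dg-categories [To].

## 2. Preliminaries

### Companions

Let s, t: D₁ → C be the source and target functors of D. Its units are U_A, and its constraints are

l: x → U;x,  r: x;U → x,  a: x;(y;z) → (x;y);z.

Tight composition is written by juxtaposition or ∘.

We use the standard calculus of companions [Sh, Pa]. A cell m: x → y with sm = h and tm = k factors as

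x → x;k_* → h_*;y → y  (2.1)

for a unique globular middle cell m̂. The first cell is t-opcartesian and the last is s-cartesian.

Following [Pa], call m a **commuter** if m̂ is invertible. Extensions are the commuters with identity source. Equivalently, they are the t-opcartesian cells with identity source.

The globular cell associated with a loose composite m;m′ is the composite of whiskerings of m̂ and m̂′. The one associated with U_k is the canonical isomorphism U;k_* ≅ k_*;U. Hence:

(2.2) Commuters are closed under loose composition and include every U_k.

Pseudo double functors preserve companions and the factorisation (2.1), so they preserve commuters.

### Contextads

We recall the definition in [CM, §3], writing |P| for A⊙P.

The **carrier** is a fibration p: M → C together with a functor |−|: M → C. Choose a normal cleavage, with lifts k̄: k\*P → P. Let M⁽ⁿ⁾ be the category of chains (P₁,…,Pₙ) with |Pᵢ| = pPᵢ₊₁, and put M⁽⁰⁾ = C. An arrow of M⁽ⁿ⁾ is cartesian when all its components are.

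A **contextad** structure consists of:

- functors I: C → M and ⊗: M⁽²⁾ → M over C that preserve cartesian arrows;
- natural maps ε: |I_A| → A and δ: |P⊗Q| → |Q|;
- natural vertical isomorphisms λ: P → I⊗ε\*P, ρ: P⊗I → P and α: P⊗(Q⊗R) → (P⊗Q)⊗δ\*R.

The axioms are:

**(C1)** |ε̄|∘δ∘|λ| = 1,  ε∘δ = |ρ|,  |δ̄|∘δ∘|α| = δ∘δ.

**(C2)** (ρ⊗lift) ∘ α(P, I, ε\*Q) ∘ (1⊗λ) = 1.

**(C3)** (α⊗lift) ∘ α(P, Q⊗R, δ\*S) ∘ (1⊗α) = α(P⊗Q, δ\*R, |δ̄|\*S) ∘ (1⊗κ) ∘ α(P, Q, R⊗S).

Here κ: δ\*(R⊗S) ≅ δ\*R ⊗ |δ̄|\*S expresses that ⊗ is cartesian, and "lift" is the cartesian arrow over |ρ| or |α|. Canonical comparisons between iterated reindexings are suppressed.

For any carrier, let E be the comma category |−|↓C. Its objects are pairs (P, f: |P| → B), with source pP and target B. The double category Ctx(M) has E as its category of loose arrows and cells, with

U_A = (I_A, ε),  (P,f);(Q,g) = (P⊗f\*Q, g∘|f̄|∘δ).  (2.3)

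Its constraints are constructed in Proposition 3.2.

The full embedding ι: M → E, P ↦ (P,1), has a right adjoint π: (P,f) ↦ P. Call a cell m **π-cartesian** if πm is p-cartesian. For any carrier:

- the t-opcartesian cells with identity source are the (φ,k) with φ a vertical isomorphism;
- the s-cartesian cells with identity target are the (φ,1) with φ cartesian.

Indeed, (P,f) → (P,kf) and (h\*P, f|h̄|) → (P,f) have the required universal properties. Any other such lift differs from these by a globular isomorphism.

## 3. Recognition and reconstruction

The following lemma reduces all the coherence data of Ctx(M) to its values on M.

Let M and M′ be carriers over C and C′, and fix functors F, G: C → C′. Write E⁽ⁿ⁾ for the category of loosely composable n-tuples, with E⁽⁰⁾ = C. It contains M⁽ⁿ⁾ via ι.

Call a functor Θ from E⁽ⁿ⁾ or M⁽ⁿ⁾ to E′ **admissible** if sΘ = Fs and tΘ = Gt, and Θ sends tuples of π-cartesian cells to π-cartesian cells. For n = 0, it must send every arrow to a π-cartesian cell. Admissible functors on the categories E⁽ⁿ⁾ are closed under substitution.

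**Lemma 3.1.** Every admissible functor M⁽ⁿ⁾ → E′ extends to an admissible functor E⁽ⁿ⁾ → E′. If Θ, Ψ: E⁽ⁿ⁾ → E′ are admissible, every globular natural transformation Θι → Ψι extends uniquely to one Θ → Ψ.

*Proof.* The case n = 0 is trivial. Let x = ((P₁,f₁),…,(Pₙ,fₙ)). Define recursively

u₁ = 1,  Qᵢ = uᵢ\*Pᵢ,  uᵢ₊₁ = fᵢ∘|ūᵢ|.

Put cx = (Q₁,…,Qₙ). The cells (ūᵢ, uᵢ₊₁) form an arrow γ_x: ιcx → x. Its components are π-cartesian and its initial source is an identity.

An arrow ι(R₁,…,Rₙ) → x is a tuple of maps φᵢ: Rᵢ → Pᵢ with pφᵢ₊₁ = fᵢ|φᵢ|. Using the cartesian arrows ū₁,…,ūₙ in turn, it factors uniquely through γ_x. So c is right adjoint to ι, with counit γ. Normality gives cι = 1 and γι = 1. By cancellation of cartesian arrows, c sends tuples of π-cartesian cells to cartesian arrows.

Let Θ₀ be admissible on M⁽ⁿ⁾, and write Θ₀(cx) = (R,g). Define Θx = (R, G(uₙ₊₁)∘g). This is functorial because uₙ₊₁ = tγ_x is natural. It extends Θ₀, and it is admissible because πΘ = πΘ₀c.

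Now let Θ and Ψ be any admissible functors. The cell Θγ_x is π-cartesian with identity source, so it is t-opcartesian. Given θ: Θι → Ψι, there is therefore a unique globular cell θ_x such that

θ_x ∘ Θγ_x = Ψγ_x ∘ θ_{cx}.  (3.1)

Any natural extension of θ must satisfy (3.1). Conversely, let m: x → y. The cells Ψm∘θ_x and θ_y∘Θm have the same image under t, and they agree after precomposition with Θγ_x. So they are equal, and θ is natural. ∎

**Proposition 3.2.** For a contextad, (2.3) defines a double category. Conversely, fix a carrier. Every double category structure on E with admissible unit and composition is isomorphic to one obtained in this way.

*Proof.* The pairs (I,ε) and (⊗,δ) are precisely admissible functors M⁽⁰⁾ → E and M⁽²⁾ → E. Their extensions, as constructed in Lemma 3.1, are (2.3). Every admissible composition is globularly isomorphic to the extension of its restriction. So for the converse we may assume that composition is given by (2.3).

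By the lemma, giving l, r and a is equivalent to giving their restrictions to M⁽¹⁾ and M⁽³⁾. We have

- U;ιP = (I⊗ε\*P, |ε̄|δ),
- ιP;U = (P⊗I, εδ),
- ιP;(ιQ;ιR) = (P⊗(Q⊗R), δδ),
- (ιP;ιQ);ιR = ((P⊗Q)⊗δ\*R, |δ̄|δ).

So these restrictions are exactly isomorphisms λ, ρ, α satisfying (C1).

The triangle and pentagon axioms are equations between globular transformations of admissible functors. They therefore hold if and only if they hold on M⁽²⁾ and M⁽⁴⁾. There, a occurs at four triples that need not lie in M⁽³⁾. Its values are computed from (3.1), using

- c(ιP, U, ιQ) = (P, I, ε\*Q),
- c(ιP, ιQ, ιR;ιS) = (P, Q, R⊗S),
- c(ιP, ιQ;ιR, ιS) = (P, Q⊗R, δ\*S),
- c(ιP;ιQ, ιR, ιS) = (P⊗Q, δ\*R, |δ̄|\*S).

The isomorphisms πΘγ and πΨγ arising in (3.1) are canonical comparisons of reindexings, with one exception. At the domain of the last associator we get 1⊗κ⁻¹. Thus π sends the triangle and pentagon to (C2) and (C3). Since π is faithful on globular cells, the axioms are equivalent. ∎

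**Lemma 3.3.** Suppose a double category structure on E has companions. Then its commuters are exactly the π-cartesian cells. Consequently its unit and composition are admissible.

*Proof.* Apply π to (2.1). The first factor becomes invertible and the last becomes cartesian. So πm is cartesian exactly when the vertical arrow πm̂ is invertible, that is, exactly when m̂ is invertible. The second claim follows from (2.2). ∎

### Proof of Theorem A

**Ctx(M) is contextual.** For k: A → B, put k_* = (I_A, kε). Consider the cells

i = (1,k): U_A → k_*,  j = (I_k,1): k_* → U_B.

Then ji = U_k, which is the first companion identity. The second is r∘(i;j)∘l = 1. Since j is s-cartesian, it can be checked after composing with j:

j∘r∘(i;j)∘l = r∘(U_k;j)∘l = r∘l∘j = j.

So Ctx(M) has companions.

Each ιP is generic, because E(ιP,−) ≅ M(P,π−) and π inverts extensions. Each (P,f) receives the extension (1,f) from ιP. Hence Ctx(M) is contextual.

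An extension between generic arrows is invertible, by their universal property. So the generic arrows of Ctx(M) are exactly the (P,f) with f invertible. They form a category equivalent to M.

**A contextual D comes from a contextad.** Let M ⊂ D₁ be the full subcategory of generic arrows, with p = s and |−| = t. Form E = |−|↓C.

For each (g,k) in E, choose an extension g → Θ(g,k) over k. Opcartesianness makes Θ a functor E → D₁ over C×C. The following correspond bijectively:

- cells Θ(g,k) → Θ(g′,k′) with target b;
- cells g → Θ(g′,k′) with target bk;
- cells φ: g → g′ with k′∘tφ = bk.

The first bijection uses opcartesianness, and the second uses genericity of g. So Θ is fully faithful. By hypothesis it is surjective up to globular isomorphism. Hence it is an equivalence in the 2-category Cat/(C×C). Transport the double category structure of D to E along Θ.

By (2.1), s: E → C is a fibration. The adjunction ι ⊣ π lies over C via p and s, so the right adjoint π preserves cartesian arrows. Applying π to a cartesian lift at ιP gives a cartesian lift at P. Thus p is a fibration and M is a carrier.

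Lemma 3.3 and Proposition 3.2 now give a contextad structure on M with Ctx(M) ≃ D.

**Morphisms.** A pseudo double functor (F,Θ): Ctx(M) → Ctx(M′) preserves commuters. So Θ is admissible by Lemma 3.3. By Lemma 3.1 it is determined, up to canonical isomorphism, by its restriction

P ↦ (F♭P, ℓ: |F♭P| → F|P|).

This restriction is an arbitrary cartesian functor F♭ over F together with a natural map ℓ.

The unit and composition constraints of Θ are likewise equivalent to their restrictions to M⁽⁰⁾ and M⁽²⁾. These are vertical isomorphisms

F♭I ≅ I′F,  F♭(P⊗Q) ≅ F♭P ⊗′ ℓ\*F♭Q,

compatible with ε and δ. The double functor axioms hold if and only if they hold on M⁽¹⁾ and M⁽³⁾, where they express compatibility with λ, ρ and α. These are the data and axioms of a morphism of contextads [CM, §5].

Now consider a loose pseudonatural transformation Θ ⇒ Ψ. It consists of a functor τ: C → E′ and coherent globular isomorphisms τ_A;Ψx ≅ Θx;τ_B, natural in x. We claim that τ is automatically admissible. With i and j as above,

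τ_k ≅ τ_k;ΨU_k = (τ_k;Ψj) ∘ (1;Ψi).

By naturality, τ_k;Ψj is isomorphic to Θj;1. So both factors are π-cartesian, which proves the claim.

Thus τ is a cartesian functor e: C → M′ over F, together with natural maps |e_A| → GA. By Lemma 3.1, the naturality isomorphisms and their axioms are equivalent to their restrictions to the M⁽ⁿ⁾. These are the naturator of [CM] and its axioms. A modification is a globular transformation τ → τ′, and its one axiom restricts to M⁽¹⁾ in the same way. ∎

We can now recognise the motivating examples.

**Corollary 3.4.** Let C have a terminal object, and let D be contextual. Up to equivalence, D is:

1. the Kleisli double category of a graded comonad if and only if precomposition D(1,1) → D(A,1) is an equivalence for all A;
2. the Para construction of an actegory if and only if, in addition, generic arrows are closed under loose identities and composition;
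3. the Kleisli double category of a comonad if and only if D(A,1) ≃ 1 for all A.

*Proof.* In Ctx(M), π identifies D(A,1) with the fibre M_A, and precomposition with reindexing. So the condition in (1) says that p is equivalent to a projection C×𝒢 → C.

Suppose p is such a projection. A cartesian functor C×𝒢ⁿ → C×𝒢 over C is isomorphic, via the maps A → 1, to one whose 𝒢-component is independent of A. By naturality, vertical transformations between such functors are also independent of A. Then (C1)–(C3) say that 𝒢 is monoidal and acts colaxly on C. This proves (1), and (3) is the case 𝒢 ≃ 1.

By (2.3) and the description of generic arrows, the closure condition in (2) says exactly that ε and δ are invertible. ∎

**Example 3.5.** Consider the double category of polynomial functors Set/A → Set/B, with cells Σ_k P ⇒ P′Σ_h [GK]. Suppose P preserves the terminal object. A cell P → P′ with source h is then just a natural transformation between the Set-valued functors underlying P and P′Σ_h, since its component at the terminal object determines k. This description is unchanged by extending P′, so P is generic. Every polynomial functor is such a P followed by some Σ_k. So polynomials are the contextful arrows of a single contextad, in agreement with the decomposition in [St, BG].

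## 4. The exactness criterion

Let D have companions, with C arbitrary. Let X_A be the category of loose arrows with source A and extensions between them.

**Proposition 4.1.** D is contextual if and only if:

- **(F)** each k_! induces equivalences D(A,B)/y → D(A,B′)/k_!y;
- **(G)** every slice of every X_A has an initial object.

*Proof.* In Ctx(M), the functor π: D(A,B) → M_A is a discrete fibration with fibres C(|P|,B). The functor k_! is a map of such discrete fibrations, so it is itself one. This gives (F). The extension ιP → (P,f) is initial in X_A/(P,f), which gives (G).

Conversely, assume (F) and (G). Let g → x be initial in X_A/x. We show that g is generic.

*Step 1: every extension u: g → y is initial in X_A/y.* The identity is initial in X_A/g. Let g′ → y be initial in X_A/y. The induced map g′ → g is also initial in X_A/g, so it is invertible. This proves the claim. Hence:

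(4.1) Every extension g → y factors uniquely in X_A through every extension into y.

*Step 2: reduction to identity source.* Cells g → y with source h correspond naturally to cells g → h_*;y with identity source. The functor h_*;(−) preserves extensions, by (2.2). So it suffices to factor a cell m: g → y with identity source uniquely through an extension e: y′ → y. Let e lie over k, and use it to identify y with k_!y′.

*Step 3: existence.* Write m = βu, with u: g → w an extension and β globular. By (F), there are a globular β′: z → y′ and an extension e′: z → w with βe′ = eβ′. By (4.1), u = e′v for some extension v. Hence m = eβ′v.

*Step 4: uniqueness.* Suppose m = eβ₁v₁ = eβ₂v₂, with vᵢ: g → zᵢ extensions and βᵢ: zᵢ → y′ globular. Let eᵢ: zᵢ → k_!zᵢ be the canonical extensions.

Then m = (k_!βᵢ)(eᵢvᵢ), for i = 1, 2, are two opcartesian–vertical factorisations of m. So there is a globular isomorphism θ: k_!z₁ → k_!z₂ over y with θe₁v₁ = e₂v₂.

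By (F), θ = k_!θ′ for an isomorphism θ′: z₁ → z₂ over y′. Then e₂θ′v₁ = e₂v₂, so θ′v₁ = v₂ by (4.1). Therefore β₁v₁ = β₂θ′v₁ = β₂v₂. ∎

### Proof of Theorem B

Let D = Ctx(M). We saw above that (B1) holds. The functors C(|P|,−) preserve limits and wide pullbacks are connected, so D(A,−) preserves wide pullbacks strictly. A strict wide pullback of discrete fibrations is a bilimit. This gives (B2).

Conversely, (B1) implies (F), so it remains to prove (G). Fix x in D(A,B). The projection X_A/x → C/B is an opfibration in groupoids. Its fibre at k: B′ → B is the pseudofibre of k_! over x. By (B1), this is equivalent to a small set Λ(k). So X_A/x is equivalent to the category of elements of a functor

Λ: C/B → Set.

Products and pullbacks in C/B are wide pullbacks in C, and pseudofibres commute with bilimits. By (B2), Λ preserves products and pullbacks, and hence all small limits.

The category C/B is complete, locally small and well-powered. It is cogenerated by the projections Q×B → B, with Q in a cogenerating set of C. By the special adjoint functor theorem [ML, V.8], Λ is representable. So X_A/x has an initial object, and Proposition 4.1 applies. ∎

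## 5. Which effects are contexts

A contentad on C is a contextad on C^op [CM]. Its carrier is an opfibration N → C with a functor T: N → C.

The loose arrows A ⇸ B of its double category Cnt(N) are pairs (Q ∈ N_B, f: A → TQ). Cells are the arrows of C↓T. By the duals of §§2–3, Cnt(N) has companions, and its extensions are the cells (1,φ) with φ opcartesian.

Transposition must reverse reparametrisations. For example, a map Ω → Ω′ induces A×Ω → A×Ω′, but B^Ω′ → B^Ω. We therefore use Paré's double category D^ret of retrocells [Pa]. It has the same tight arrows, loose arrows and companions as D. Its cells x → y with sides h, k are the globular cells h_*;y → x;k_* of D. So D^ret(A,B) = D(A,B)^op, and inverting isomorphisms identifies the extensions of D^ret with those of D.

**Definition.** A contentad N is **transposable** if Cnt(N)^ret is equivalent to some Ctx(M) by an equivalence that is the identity on C.

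For an ordinary monad the hom-categories are discrete, so the reversal has no effect.

Recall that a functor is a **local right adjoint** if it induces a right adjoint on every slice. When the domain has a terminal object, this is the same as being a parametric right adjoint [We].

### Proof of Theorem C

Apply Theorem A and Proposition 4.1 to D = Cnt(N)^ret.

The projection Cnt(N)(A,B) → N_B is a discrete opfibration. So the slice of D(A,B) at (Q,f) is (Q/N_B)^op, and k_! acts on it by pushforward. Every Q occurs, for instance with A = TQ and f = 1. Thus (F) is condition (1).

Let N° ⊂ N be the wide subcategory of opcartesian arrows. Then X_A is the comma category of A and T: N° → C. Its slice at (Q,f) is the comma category of the object f and the functor

N°/Q → C/TQ.

These comma categories have initial objects for all A and f exactly when this functor has a left adjoint. Thus (G) is condition (2). Uniqueness follows from Theorem A(2).

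For a graded monad we have N = 𝒢×C. The pushforwards are identities, and N°/(m,B) ≃ C/B. So the conditions say that each T_m is a local right adjoint. An ordinary monad is the case 𝒢 = 1. ∎

Suppose C has a terminal object and T is a parametric right adjoint monad. The proof gives the transpose explicitly. The grades over A form the *set* C(A,T1), and the action is the left adjoint of C → C/T1 induced by T. So the transpose is discretely graded.

For such C and ordinary monads, our notion is therefore that of [CM, §4], with the requirement that the identification of Kleisli categories respect pure maps. All the examples in [CM] meet this requirement.

**Corollary 5.1.** A monad on Set is transposable if and only if its underlying functor is polynomial. The powerset, multiset and distribution monads are not transposable. Neither is the continuation monad on an answer set with at least two elements.

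*Proof.* Parametric right adjoints Set → Set are the polynomial functors [CJ, We]. They preserve pullbacks, so T(2×2) → T2×T2 is injective.

For the first three monads, the diagonal and the antidiagonal of 2×2, weighted uniformly where appropriate, have the same two projections. For continuations with answer set R, choose a function 2×2 → R that factors through neither projection. Two functionals differing only at this function have the same image. ∎

The description of probability by sample spaces suggested in [CM, §7] does hold after a quotient. In fact it holds for every monad.

**Proposition 5.2.** For every monad T on Set there is a contextad M, with ε and δ invertible, such that replacing each hom-category of Ctx(M) by its set of connected components gives Kl(T).

*Proof.* Define a loose arrow A ⇸ B to be a span A ← X → B, with right leg f, together with a weight w_a ∈ T(X_a) for each a ∈ A. Cells are maps of spans that preserve weights.

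Compose spans by pullback. The fibre of a composite at a is the disjoint union of the sets Y_{fx} for x ∈ X_a. Its weight is the Kleisli extension of x ↦ T(in_x)(w′_{fx}), applied to w_a. Weight the identity spans and the graphs of functions by the unit of T.

Naturality of the monad structure makes composition functorial. The monad laws say that the associators and unitors of spans preserve weights. So we have a double category with companions.

A cell out of a weighted span with identity right leg is determined by its source and apex maps, with no condition involving the right leg of its codomain. Such spans are therefore generic. They are closed under composition up to isomorphism, and every loose arrow extends one. Theorem A gives a contextad, with ε and δ invertible.

Send (X,w,f) to the Kleisli map a ↦ T(f|X_a)(w_a). This preserves identities and composition, and is constant on connected components. The fibre over each Kleisli map has a terminal object, with apex A×B. So the fibres are exactly the components. ∎

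## 6. Free tricocompletions

We show that tritransformations are the maps out of a cofibrant resolution of the hom bimodule. Theorem D then follows by comparing two such resolutions.

### 6.1 Results used

Let 𝒱 be the category of 2-categories with the pseudo Gray tensor product and internal hom [X,Y].

**(T1)** [La] 𝒱 is a combinatorial monoidal model category with cofibrant unit, in which every object is fibrant. Its weak equivalences are the biequivalences. Its trivial fibrations are the 2-functors that are surjective on objects, full on 1-cells and locally fully faithful.

Call a Gray-category *locally cofibrant* if its homs are cofibrant. If 𝒫 is small and locally cofibrant, then [𝒫,𝒱] has the projective 𝒱-model structure, with pointwise weak equivalences and fibrations. We use these standard consequences:

- Cofibrant functors are pointwise cofibrant. Cofibrant functors of two variables are cofibrant in each variable separately.
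- Left Kan extension is left Quillen. So is the coend −⊗_𝒫 X when X is pointwise cofibrant.
- Left Quillen functors preserve weak equivalences between cofibrant objects.
- The hom [𝒫,𝒱](X,Y) preserves weak equivalences in Y when X is cofibrant, and weak equivalences between cofibrant X. In particular, a weak equivalence between cofibrant objects is an internal biequivalence.

**(T2)** The following results are in [Gu, Bu2, Mi2]; most are collected in [Mi2, §2].

- Every tricategory is triequivalent to a cofibrant Gray-category, and these are locally cofibrant.
- Every trihomomorphism from a cofibrant Gray-category to a Gray-category is biequivalent to a Gray-functor.
- The inclusion into Bicat of the Gray-category 𝒱_c of cofibrant 2-categories is a triequivalence.
- P𝒜 is tricocomplete and satisfies the Yoneda lemma. Its biequivalences are detected pointwise.

**(T3)** [Bu1] Let 𝒫 be a small Gray-category and ℒ a cocomplete one. Consider the inclusion of [𝒫,ℒ] into the full sub-Gray-category of Tricat(𝒫,ℒ) on the locally strict trihomomorphisms. It has a left Gray-adjoint Q, and the components of the unit are internal biequivalences. Thus, for Gray-functors X and Y,

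Tricat(𝒫,ℒ)(X,Y) ≅ [𝒫,ℒ](QX,Y).

### 6.2 Resolutions

Let F, G: 𝒫 → ℋ be Gray-functors, and let E be the bimodule ℋ(F−,G−). By definition [Gu], a tritransformation F → G consists of:

- objects θ_a of E(a,a);
- adjoint equivalences in [𝒫(a,b), E(a,b)] between the 2-functors f ↦ θ_b·f and f ↦ f·θ_a;
- two invertible modifications, whose components are 2-cells in the values of E.

Its axioms are equations between such 2-cells.

This description uses only the two actions of 𝒫 on E. The same is true of trimodifications, perturbations and their composition. Therefore:

(6.1) The 2-category Tricat(𝒫,ℋ)(F,G) depends only on the bimodule ℋ(F−,G−).

This identification is compatible with restriction along Gray-functors. Composition with a Gray-natural transformation acts through the induced map of bimodules.

**Lemma 6.1.** Let 𝒫 and 𝒟 be small and locally cofibrant, and let ℒ = [𝒟,𝒱]. Let X: 𝒫 → ℒ be a Gray-functor with cofibrant values. Then QX is cofibrant in [𝒫⊗𝒟,𝒱], and the counit QX → X is a weak equivalence.

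The case 𝒟 = 1 is due to Miranda [Mi2]. We need the version with parameters.

*Proof.* The counit is a retraction of the unit, which is a biequivalence. So it is a pointwise biequivalence.

Let Y → Y′ be a pointwise trivial fibration. By (T3), cofibrancy of QX means that every tritransformation X → Y′ lifts to Y. Since each Xa is cofibrant, the maps

q: ℒ(Xa,Yb) → ℒ(Xa,Y′b)

are trivial fibrations. We lift the three kinds of data in turn.

First lift the objects θ_a.

Next, [𝒫(a,b), q] is a trivial fibration because 𝒫(a,b) is cofibrant. So both 1-cells of each adjoint equivalence lift. Its unit and counit then lift uniquely, and they satisfy the triangle identities.

Finally, the components of the two modifications lift uniquely, because q is locally fully faithful. All the required equations hold because q is locally faithful. ∎

**Corollary 6.2** (cf. [Mi2]). Let 𝒥 be small and locally cofibrant. For W cofibrant and Z arbitrary in [𝒥^op,𝒱], the inclusion

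[𝒥^op,𝒱](W,Z) → P𝒥(W,Z)

is a biequivalence.

*Proof.* Both sides preserve pointwise biequivalences in Z, so we may assume that Z is cofibrant. Since 𝒱_c ≃ Bicat, the right side is then biequivalent to Tricat(𝒥^op,𝒱)(W,Z), which is [𝒥^op,𝒱](QW,Z). The inclusion becomes precomposition with QW → W. By Lemma 6.1, this is a weak equivalence between cofibrant objects. ∎

By (T2) and Corollary 6.2, any tricolimit x in a Gray-category can be presented by a cofibrant shape 𝒥, a Gray-functor K on 𝒥, a cofibrant weight W and a Gray-natural cocone. A 𝒱-valued presheaf Z sends this tricolimit to a trilimit exactly when

Z(x) → [𝒥^op,𝒱](W, ZK)  (6.2)

is a biequivalence.

### 6.3 Continuous presheaves

Theorem D is invariant under triequivalence. By (T2) we may therefore assume that:

- 𝒜 and ℋ are cofibrant Gray-categories;
- Φ(𝒜), which is essentially small, is replaced by a small cofibrant Gray-category ℬ;
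- the Yoneda embedding is a Gray-functor k: 𝒜 → ℬ.

By the Yoneda lemma, k is locally a biequivalence, and x ↦ ℬ(k−,x) is equivalent to the inclusion ℬ → P𝒜.

Call Z: ℬ^op → 𝒱 **continuous** if it sends Φ-tricolimits to trilimits. A Gray-functor F: ℬ → ℋ preserves Φ-tricolimits exactly when every ℋ(F−,h) is continuous.

Choose a trivial fibration N → ℬ(k−,−) with N cofibrant in [𝒜^op⊗ℬ,𝒱]. For U in [𝒜^op,𝒱], define

(RU)(x) = [𝒜^op,𝒱](N(−,x), U).

For Z in [ℬ^op,𝒱], the action of ℬ on Z gives a Gray-natural map u: Z → R(Zk).

**Lemma 6.3.**

1. RU is continuous.
2. (RU)k and U are connected by weak equivalences that are Gray-natural in U.
3. If Z is continuous, then u is a weak equivalence.

*Proof.* (1) By Corollary 6.2, there are biequivalences

(RU)(x) ≃ P𝒜(N(−,x), U) ≃ P𝒜(ℬ(k−,x), U),

trinatural in x. The last expression is a representable presheaf on P𝒜, restricted along an inclusion that preserves Φ-tricolimits.

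(2) Choose a cofibrant replacement of bimodules N₀ → 𝒜(−,−). Lift its composite into ℬ(k−,k−) through the trivial fibration from N(−,k−). For each a, this gives weak equivalences between cofibrant presheaves

N(−,ka) ← N₀(−,a) → 𝒜(−,a).

Mapping into U gives biequivalences

(RU)(ka) → [𝒜^op,𝒱](N₀(−,a), U) ← U(a),

Gray-natural in a and U.

(3) For U = Zk, the right-hand map above is the composite of u_{ka} with the left-hand map. So u_{ka} is a biequivalence.

Consider the objects x at which u is a biequivalence. They are closed under biequivalence. Since Z and R(Zk) are both continuous, (6.2) shows that they are also closed under Φ-tricolimits. So they exhaust ℬ. ∎

### 6.4 Restriction is locally a biequivalence

This is the part of Theorem D that was conjectural.

Let F, G: ℬ → ℋ be trihomomorphisms, with F preserving Φ-tricolimits. By (T2), assume both are Gray-functors. We show that

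Tricat(ℬ,ℋ)(F,G) → Tricat(𝒜,ℋ)(Fk,Gk)  (6.3)

is a biequivalence.

Put ℒ = [ℬ^op,𝒱], with strict Yoneda embedding y: ℬ → ℒ. Put

Bim = [ℬ,ℒ] = [ℬ^op⊗ℬ,𝒱],  E = ℋ(F−,G−) ∈ Bim.

**Step 1: restriction is induced by a map of cofibrant bimodules.** We have ℒ(yx, E(−,b)) ≅ E(x,b). So (6.1) identifies (6.3) with the restriction 2-functor

Tricat(ℬ,ℒ)(y,E) → Tricat(𝒜,ℒ)(yk,Ek).

By (T3), this has the form Bim(Y,E) → Bim(X,E), where

Y = Qy,  X = Lan_k Q(yk).

It is defined and Gray-natural for every E in Bim. By the enriched Yoneda lemma, it is precomposition with a map c: X → Y. Both X and Y are cofibrant, by Lemma 6.1.

There are augmentations X → y and Y → y, induced by the counits of Q. The identity transformation of y restricts to that of yk, so c commutes with the augmentations.

**Step 2: each c(ka,b) is a biequivalence.** The augmentation Y → y is a weak equivalence. So it suffices to show that X(ka,−) → ℬ(ka,−) is one.

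We have X(ka,−) = Lan_k S, where S = Q(yk)(ka,−) is cofibrant in [𝒜,𝒱]. The counit S → ℬ(ka,k−) is a weak equivalence. The unit in (T3) supplies an object of S(a) lying over 1_{ka}.

This object gives a map 𝒜(a,−) → S, whose composite into ℬ(ka,k−) is the action of k. Since k is locally a biequivalence, 𝒜(a,−) → S is a weak equivalence between cofibrant objects.

Applying Lan_k gives a weak equivalence ℬ(ka,−) → X(ka,−). It is a section of the augmentation, which is therefore a weak equivalence too.

**Step 3: mapping into any RU inverts c.** Apply R in the first variable to obtain

R: [𝒜^op⊗ℬ,𝒱] → Bim.

Each N(−,x) is cofibrant, so R preserves fibrations and trivial fibrations. Its left Gray-adjoint

(LZ)(a,b) = N(a,−) ⊗_ℬ Z(−,b)

is therefore left Quillen.

The map N(a,−) → ℬ(ka,−) is a weak equivalence between cofibrant objects. So for cofibrant Z, the natural map (LZ)(a,b) → Z(ka,b) is a biequivalence.

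By Step 2, Lc is now a weak equivalence between cofibrant objects. By adjunction, Bim(c,RU) is a biequivalence for every U.

**Step 4: conclusion.** Each E(−,b) = ℋ(F−,Gb) is continuous. By Lemma 6.3(3), E → R(E(k−,−)) is a weak equivalence. Since X and Y are cofibrant, Step 3 shows that Bim(c,E) is a biequivalence. This is (6.3).

### 6.5 Restriction is essentially surjective

Let F₀: 𝒜 → ℋ be a trihomomorphism, which we may take to be a Gray-functor.

Let ℋ′ ⊂ [ℋ,𝒱]^op be the full sub-Gray-category on the cofibrant functors that are weakly equivalent to representables. By (T1), the strict Yoneda embedding j: ℋ → ℋ′ is a triequivalence. We have ℋ′(S,jh) ≅ S(h). It suffices to extend jF₀.

Let Z be a cofibrant replacement, in [ℬ^op⊗ℋ,𝒱], of

(x,h) ↦ R(ℋ(F₀−,h))(x).

Define a Gray-functor F: ℬ → [ℋ,𝒱]^op by Fx = Z(x,−). Each Fx is cofibrant, and each Z(−,h) is continuous by Lemma 6.3(1).

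**F lands in ℋ′.** By Lemma 6.3(2), the bimodules Z(k−,−) and ℋ(F₀−,−) are weakly equivalent. So each F(ka) lies in ℋ′.

Suppose x is the Φ-tricolimit of a diagram K with weight W, and FK lands in ℋ′. Let S be the corresponding tricolimit of FK in ℋ′. By (6.2), there are biequivalences

Z(x,h) → [𝒥^op,𝒱](W, Z(K−,h)) ← ℋ′(S,jh) ≅ S(h),

Gray-natural in h. So Fx is weakly equivalent to S, and it lies in ℋ′. The condition Fx ∈ ℋ′ is also invariant under biequivalence in x. It therefore holds on all of ℬ.

**F preserves Φ-tricolimits.** The presheaf ℋ′(F−,jh) ≅ Z(−,h) is continuous, and every object of ℋ′ is biequivalent to some jh.

**F extends jF₀.** All bimodules are fibrant. So there is a cofibrant bimodule with weak equivalences to both Z(k−,−) and ℋ(F₀−,−). It defines a Gray-functor F₁: 𝒜 → ℋ′ and Gray-natural transformations

Fk → F₁ ← jF₀,

whose components are internal biequivalences.

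Let ζ be either transformation, and let G: 𝒜 → ℋ′ be any Gray-functor. By (6.1) and (T3), the 2-functor Tricat(𝒜,ℋ′)(G,ζ) is obtained by mapping Q(y_𝒜) into ℋ′(G−,ζ−). The former is cofibrant and the latter is a weak equivalence, so this 2-functor is a biequivalence. Taking G to be the domain and then the codomain of ζ shows that ζ is a biequivalence. Thus Fk ≃ jF₀.

Restriction is therefore triessentially surjective and locally a biequivalence. This proves Theorem D. ∎

**Corollary 6.4.** The tricategory KL(𝒦) of pseudomonads in 𝒦 is the free completion of 𝒦 under trikleisli objects. The wreath product KL(KL(𝒦)) → KL(𝒦) is the essentially unique extension of the identity that preserves these objects.

*Proof.* Miranda [Mi1, Ch. 7] presents the closure of the representables under trikleisli objects as KL(𝒦). Apply Theorem D with Φ consisting of the weight for trikleisli objects. ∎

This is the universal property assumed in [CM, §5].
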